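\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\cross}{cr}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title[Chromatic and cochromatic numbers]{A Sharp Transition for the Gap
Between the Chromatic and Cochromatic Numbers of a Random Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C15, 60C05}
\keywords{random graph, chromatic number, cochromatic number, planting}

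\begin{document}

\begin{abstract}
Let $\chi$ and $\zeta$ be the chromatic and cochromatic numbers. Petkov proved
that $\chi-\zeta\ge0.063\,n/(\log n)^3$ with high probability in $G(n,1/2)$.
We determine the order of $\chi-\zeta$ in $G(n,p)$, up to an additive
$O((\log n)^2)$, along all integers $n$ and for all $p$ bounded away from $0$
and $1$. At $p=1/2$ the difference is $(1/4+o(1))n/(\log_2n)^3$. At
$p=1/2-\tau(\log2)^2/(8\log n)$ it has order $n^{1-\tau}(\log n)^{2\tau-3}$
for $0\le\tau<1$, and it is $O((\log n)^2)$ for $\tau\ge1$. We find the leading
constant for all $n$ when $p\ge1/2-O((\log n)^{-2})$, and for most rounding
phases in the rest of the transition.

The proof compares both numbers with one random count, in which the largest
independent classes are taken from the graph and all other classes are replaced
by their expected number. Harris's inequality and a planting argument show that
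this count determines $\chi$ to within $O((\log n)^2)$.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{cocoloring} partitions the vertices of a graph $G$ into classes that
are independent or complete. The \emph{cochromatic number} $\zeta(G)$ is the
smallest possible number of classes. Erd\H{o}s and Gimbel \cite{EG} asked
whether $\chi-\zeta$ tends to infinity in $G(n,1/2)$, and Heckel \cite{H1}
conjectured that it has order $n/(\log n)^3$. Petkov \cite{P} proved a lower
bound of this order along all integers, leaving open the upper bound and the
optimal constant. We settle both questions as one case of a theorem that
follows the gap as the edge probability varies.

For $0<p<1$, put $q:=1-p$ and
\[
 h:=\frac12\log\frac1q,\qquad
 s:=\frac1h\log\frac{hn}{\log n},\qquad
 \rho:=\Bigl(\frac pq\Bigr)^{\binom s2},\qquad
 \Delta:=\frac{n\log(1+\rho)}{s^2\log n}.
\]
The real number $s$ approximates the mean class size of an optimal coloring.
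We measure the distance of $p$ from $1/2$, and the rounding phase, by
\[
 \tau:=\frac{8\log n}{(\log2)^2}\Bigl(\frac12-p\Bigr),\qquad
 \delta:=\Bigl\{s+\frac1h\Bigr\}\in[0,1).
\]
At $p=1/2$, the fractional part $\delta$ is the phase $\delta_n$ of \cite{P}.
Finally, let $X$ take values $i\in\{0,1,\ldots\}$ with probabilities
proportional to $\ee^{\lambda i}2^{-i^2/2}$, where $\lambda$ is determined by
$\E X=2/\log2-\delta$, and set
\[
 B(\tau,\delta):=\E\,2^{\tau(X-\E X)}.
\]

\begin{maintheorem}[Order of the gap and its leading constant]
Fix $0<p_0<1/2$. There are constants $c,C>0$ with the following property. Let
$p=p(n)\in[p_0,1-p_0]$ and $G\sim G(n,p)$. For all sufficiently large $n$, each
conclusion below holds with probability at least $1-n^{-2}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item In all cases,
\[
 c\Delta-C(\log n)^2\le\chi(G)-\zeta(G)\le C\Delta+C(\log n)^2.
\]
\item If $p\ge1/2-O((\log n)^{-2})$, then $\chi(G)-\zeta(G)=(1+o(1))\Delta$.
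\item If $p\le1/2$, $\Delta/(\log n)^2\to\infty$, and
$1/8\le\delta\le1-\varepsilon$ for a fixed $\varepsilon>0$, then
\[
 \chi(G)-\zeta(G)=\bigl(B(\tau,\delta)+o(1)\bigr)\Delta.
\]
\end{enumerate}
\end{maintheorem}

The terms $o(1)$ are deterministic. By the Borel--Cantelli lemma, the
conclusions hold almost surely for all large $n$ under any coupling.

For fixed real $t$ and $p=1/2-t/(\log_2n)^2$, part (ii) reads
\[
 \chi(G)-\zeta(G)=
 \Bigl(\frac14\log_2\bigl(1+\ee^{-8t}\bigr)+o(1)\Bigr)\frac n{(\log_2n)^3}.
\]
In particular, the optimal coefficient of $n/(\log n)^3$ at $p=1/2$ is
$(\log2)^3/4=0.0832\ldots$, whatever the phase. This exceeds the coefficient
$(\log2)^2A_5(\delta_n)/4$ of \cite{P}, since $A_5<\log2$.

For bounded $\tau\ge0$ one has $\log\rho=-\tau\log n+2\tau\log\log n+O(1)$.
Part (i) therefore gives, for fixed $\tau$,
\[
 \chi(G)-\zeta(G)=
 \begin{cases}
  \Theta\bigl(n^{1-\tau}(\log n)^{2\tau-3}\bigr),&0\le\tau<1,\\
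  O\bigl((\log n)^2\bigr),&\tau\ge1.
 \end{cases}
\]
The second bound also holds for every fixed $p<1/2$. For the exponent of the
gap, no restriction on $p$ is needed.

\begin{maincorollary}
Let $p=p(n)\in[0,1]$ be arbitrary. With probability at least $1-n^{-2}$ for all
large $n$,
\[
 1+\chi(G)-\zeta(G)=n^{\min\{1,\max\{0,1-\tau\}\}+o(1)}.
\]
\end{maincorollary}

Two questions are not resolved here. We do not decide whether the gap is
bounded when $\tau>1$. When $\rho\to0$, we do not find the leading constant for
the phases excluded from (iii).

\paragraph{Origin of the formula.}
A set of size $s$ is $\rho$ times as likely to be complete as to be
independent. Allowing complete classes thus adds about $(n/s)\log(1+\rho)$ to
the logarithm of the number of partitions. One extra class adds about
$s\log n$, and the quotient is $\Delta$. When $\tau$ is a positive constant,
the ratio of the two probabilities changes by a factor $2^{\tau}$ between
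consecutive sizes. Averaging over the class sizes produces $B(\tau,\delta)$.

\subsection*{Relation to previous work}

Bollob\'as \cite{B} proved that $\chi(G(n,p))=(1+o(1))n\log(1/q)/(2\log n)$
with probability tending to one, for every fixed $p$. For $p=1/2$, Heckel
\cite{H1} and Steiner \cite{S} related $\chi-\zeta$ to the concentration of
$\chi$. Heckel \cite{H2} then proved a gap of $n^{1-\varepsilon}$ for about
$95\%$ of all $n$. The closest earlier result is Petkov's bound
$0.063\,n/(\log n)^3$ and its phase refinement \cite{P}.

Several of our ingredients come from this literature. Marked partitions are
used in \cite{H2,P}. The optimization over class sizes and the slope of the
first moment appear in \cite{HR,HP,P}. Heckel and Panagiotou \cite{HP} studied
the constraints imposed by partial colorings, and found that the optimal
profile changes its behavior for a short interval of phases. The principle that
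only the largest classes make $\chi$ fluctuate underlies the Zigzag Conjecture
\cite{HR,HP}. Our planting step follows the proof by Mossel, Niles-Weed, Sun and
Zadik \cite{MNSZ} of the spread lemma of \cite{ALWZ,FKNP}, which uses the
planting trick of \cite{AC}. What we add is a way to plant only the smaller
classes while the larger ones are counted in the graph itself.

\subsection*{Proof strategy}

Sections~1--2 find the limiting distribution of the class sizes. Section~5
places $\chi$ and $\zeta$ within $o(n/(\log n)^3)$ of two deterministic roots.
This is enough when $\rho$ is bounded away from zero.

Deterministic locations cannot prove (i), because for fixed $p$ the chromatic
number varies by $n^{1/2-o(1)}$ for infinitely many $n$ \cite{HR}. We use
instead a random count $Y_k(G)$. It sums, over families of disjoint large
independent sets of $G$, the expected number of completions to $k$ classes.
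Section~6 establishes three properties, up to small errors.
\begin{enumerate}[label=(\Alph*)]
\item If $G$ has a partition with $k$ classes, then $Y_k(G)$ is not small.
\item If $Y_k(G)$ is large, then $G$ has a partition with about $k$ classes.
\item The effect on $\log Y_k(G)$ of changing $k$, or of allowing complete
classes, can be estimated term by term.
\end{enumerate}
The tools for (A) and (B) are developed in Sections~3 and~4. The fluctuations
of $Y_k(G)$ affect $\chi$ and $\zeta$ alike, so they cancel in Section~7. Two
longer calculations are left to the appendices.

\section*{Notation and counting conventions}

\paragraph{Asymptotic conventions.}
Write $L:=\log n$ and $(x)_r:=x(x-1)\cdots(x-r+1)$. We use $(x)_r\ge(x/\ee)^r$
for integers $0\le r\le x$. From now on, \emph{with high probability} means with
probability $1-o(n^{-2})$. Unnumbered constants $c,C>0$ may change from line to
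line.

It suffices to prove the theorem along sequences on which $p,\delta,\tau,\rho$
have limits, possibly infinite. Constants may depend on the sequence. Indeed, if
no uniform constants existed in (i), we could choose a counterexample for each
$C=1/c\in\mathbb N$ and pass to a convergent subsequence. In the same way, a
statement about sequences of profiles holds uniformly over any family that
satisfies its hypotheses uniformly.

In Sections~1--6 and the appendices we assume $p\to p_*\in(0,1/2]$, so
$h\to h_*\le(\log2)/2$. Whenever complete classes are involved we also assume
$p\le1/2$, and we write $\rho_*:=\lim\rho\in[0,1]$. Choose integers $u_0=u_0(n)$
with
\[
 s+1/h-u_0\longrightarrow\delta_*\in(0,1],
\]
and put $U:=u_0+5$ and $\xi_i:=h_*(\delta_*+i)$ for $i\in\mathbb Z$. Thus
$\delta_*=\lim\delta$ unless this limit is zero.

\paragraph{Class marks and profiles.}
Partitions are unordered. A \emph{profile} $\bk=(k_u)$ records the number of
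classes of each size $u$. It is \emph{spanning} if $\sum uk_u=n$. If it has $k$
classes, its \emph{frequencies} are the numbers $k_{u_0-i}/k$, indexed by $i$.
In a \emph{marked} partition each class is declared independent or complete, and
a marked profile records sizes and marks. A marked partition $\Pi$ is
\emph{valid} if $G$ obeys every declaration, and $w(\Pi)$ is the probability of
this event.

\paragraph{Cells.}
A \emph{cell} of two families of disjoint sets is an intersection of a member of
each that has at least two vertices. Given a partition $\sigma$, let $\cross(S)$
be the number of pairs in $S$ that do not lie inside a class of $\sigma$.

\section{Independent-set counts and size constraints}

This section records the basic first-moment estimate and limits the number of
classes of the largest sizes. For real $u\ge1$, put
\[
 w_u:=q^{\binom u2},\qquad \rho_u:=(p/q)^{\binom u2},\qquad
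 \mu_u:=\frac{n^uw_u}{\Gamma(u+1)},\qquad \xi(u):=1+h(s-u).
\]
Then $s\sim L/h$, $q^s=(L/(hn))^2$ and $\xi(u_0-i)\to\xi_i$. Stirling's formula
gives $\log\mu_u=u\{\xi(u)+h+\log(L/(hu))\}+O(\log L)$ for $|u-s|\le s/2$.
Since $hu=L+O(\log L+|s-u|)$, in this range
\begin{equation}\label{eq:mu}
 \log\mu_u=L+u\xi(u)+O(\log L+|s-u|).
\end{equation}
In particular, $\mu_{u_0-i}=n^{1+\xi_i/h_*+o(1)}$ for fixed $i$. Also,
\begin{equation}\label{eq:rho}
 \log(\rho_u/\rho)=\tfrac12\log(q/p)\,(s-u)(s+u-1).
\end{equation}
For bounded $\tau$ and $u\le U$, the right side is $O(|s-u|)$.

Define
\[
 g(y):=-\int_0^y\log(1-t)\,dt=y+(1-y)\log(1-y).
\]
The quotient $g(y)/y$ increases from $0$ to $1$ on $(0,1)$. Let $\bar\nu\in(0,1)$
solve $g(\bar\nu)=\bar\nu\xi_0$.

\begin{lemma}[Constraints on the largest classes]\label{lem:cap}
With high probability, every family of disjoint independent sets of $G$ has no
member larger than $U$, has $o(n/s)$ members larger than $u_0$, and has at most
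$(\bar\nu+o(1))n/s$ members of size $u_0$. If $p\le1/2$, the same holds for
families of sets that are independent or complete.
\end{lemma}

\begin{proof}
The first assertion follows from $\mu_{U+1}\le n^{-4+o(1)}$. Fix $y\in(0,1)$ and
$i\in\{-1,0\}$, and put $j=\lceil yn/s\rceil$, $u=u_0-i$. The expected number of
families of $j$ disjoint sets of size $u$ of the relevant kind is at most
\[
 2^j\frac{(n)_{uj}}{n^{uj}}\frac{\mu_u^j}{j!}
 =\exp\{n(y\xi_i-g(y))+o(n)\}.
\]
This is exponentially small if $i=-1$, or if $i=0$ and $y>\bar\nu$.
\end{proof}

A sequence of spanning profiles with $k$ classes is \emph{admissible} if it obeys
the three constraints of the lemma and $n/k=s+o(1)$. It is \emph{regular with
limit $\nu$} if it is admissible, its frequencies converge to $\nu$, and
\begin{equation}\label{eq:tail}
 k_u\le Ck\,\ee^{-c(s-u)^2}\qquad\text{for all }u.
\end{equation}

\section{The limiting profile and first-moment roots}

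We now maximize the first moment subject to Lemma~\ref{lem:cap}. For
$0<\beta\le\bar\nu$, let $\mathcal P_\beta$ consist of the probability vectors
$\nu$ on $\{0,1,\ldots\}$ with $\sum\nu_i\xi_i=1$ and $\nu_0\le\beta$. The first
condition fixes the mean of $\nu$ at $1/h_*-\delta_*>1$. Set $\nu_i=0$ for $i<0$,
and
\[
 \cF(\nu):=-\sum_i\nu_i\log\nu_i-h_*\operatorname{Var}(\nu).
\]

\begin{lemma}[The constrained optimizer]\label{lem:opt}
The functional $\cF$ has a unique maximizer $\nu^\beta$ on $\mathcal P_\beta$.
Put $\nu^*:=\nu^{\bar\nu}$ and $\cF^*:=\cF(\nu^*)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For some $\lambda\in\mathbb R$ and $\vartheta\in(0,1]$, one has
$\nu^\beta_i\propto\vartheta^{\mathbf1\{i=0\}}\ee^{\lambda i-h_*i^2}$.
Moreover, $\cF(\nu^\beta)\to\cF^*$ as $\beta\uparrow\bar\nu$.
\item If $0\le\nu'\le\nu^\beta$ has total mass $y\in(0,1)$, then
$\sum\nu'_i\xi_i\ge g(y)$. Equality requires that $\nu^\beta_0=\bar\nu$ and that
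$\nu'$ be supported at $0$.
\item Put $i_*:=0$ if $\delta_*\ge1/8$, and $i_*:=1$ otherwise. Then
\[
 -\log\Bigl(1-\sum_{i\le i_*}\nu^*_i\Bigr)<\min\{\xi_{i_*},h_*\}.
\]
If $i_*=0$, then $\nu^*_0<\bar\nu$, and $\vartheta=1$ for $\nu^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $\vartheta$, choose $\lambda$ so that the law $\nu$ in (i) has the
required mean. Since that mean exceeds one, $\nu_0\to0$ as $\vartheta\to0$. Take
$\vartheta=1$ if this gives $\nu_0\le\beta$, and otherwise choose $\vartheta$ with
$\nu_0=\beta$. For $\nu'\in\mathcal P_\beta$,
\[
 \cF(\nu)-\cF(\nu')=\sum_i\nu'_i\log\frac{\nu'_i}{\nu_i}
   +(\nu_0-\nu'_0)\log\frac1\vartheta .
\]
Both terms are nonnegative, and the first vanishes only at $\nu'=\nu$. For the
limit in (i), mix $\nu^*$ with a small multiple of a finitely supported law that
has the same mean and no mass at $0$, and use concavity.

For (ii), put $y_i:=\sum_{l\le i}\nu_l$ and
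$d_i:=\log\{(1-y_{i-1})/(1-y_i)\}$. The ratios $\nu_{i+1}/\nu_i$ strictly
decrease. Hence $\nu_i/(1-y_{i-1})$ strictly increases, and so does $d_i$. The
average of $g'$ over $[y_{i-1},y_i]$ is
\[
 g_i:=-\log(1-y_{i-1})+\psi(d_i),\qquad \psi(d):=1-\frac d{\ee^d-1}.
\]
Both $\psi(d)$ and $d-\psi(d)$ are strictly increasing, and
$g_{i+1}-g_i=d_i-\psi(d_i)+\psi(d_{i+1})$. Thus $c_i:=\xi_i-g_i$ is strictly
concave in $i$. Also $\sum\nu_ic_i=0$, and $c_0\ge0$ with equality only if
$\nu_0=\bar\nu$.

Let $D(y)$ be the least value of $\sum\nu'_i\xi_i-g(y)$ at mass $y$. It is attained
only by filling the smallest indices first. So $D$ is strictly concave on each
$[y_{j-1},y_j]$, and $D(y_j)=\sum_{i\le j}\nu_ic_i$. Let $j\ge1$. If $c_j>0$, then
$c_0,\ldots,c_j\ge0$, so $D(y_j)>0$. If $c_j\le0$, then $c_i<0$ for all $i>j$, so
$D(y_j)=-\sum_{i>j}\nu_ic_i>0$. This proves (ii).

Part (iii) is proved in Appendix~\ref{app:cut}.
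\end{proof}

For a spanning profile, let $E(\bk):=n!\prod_uw_u^{k_u}/(u!^{k_u}k_u!)$ be the
expected number of colorings with that profile. For real $k$, define
\[
 \Psi(k):=k\log\frac{\ee\,\mu_{n/k}}k-n.
\]
Differentiation gives
\begin{equation}\label{eq:slope}
 \Psi'(k)=h(n/k)^2+O(L)=(1+o(1))sL\qquad\text{for }k\sim n/s,
\end{equation}
and \eqref{eq:mu} gives $\Psi(n/s)=o(n)$. For fixed $x$, the equation
$\Psi(k)=-xn/s$ therefore has a root $\kappa(x)$ with $n/\kappa(x)=s+o(1)$. These
roots satisfy
\begin{equation}\label{eq:roots}
 \kappa(x)-\kappa(x')=(x'-x+o(1))\frac n{s^2L}.
\end{equation}

\begin{lemma}[First moment and stability]\label{lem:first}
An admissible sequence satisfies $\log E(\bk)\le\Psi(k)+(\cF^*+o(1))k$. If equality
holds, its frequencies converge to $\nu^*$. A regular sequence with limit $\nu$
satisfies $\log E(\bk)=\Psi(k)+(\cF(\nu)+o(1))k$.
\end{lemma}

\begin{proof}
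Let $\hat\nu$ be the frequency vector. Stirling's formula for $n!$ and the $k_u!$
gives
\[
 \frac{\log E(\bk)-\Psi(k)}k
 =-\sum_i\hat\nu_i\log\hat\nu_i-h\operatorname{Var}(\hat\nu)
  -\Bigl[\sum_u\frac{k_u}k\log u!-\log\Gamma\Bigl(\frac nk+1\Bigr)\Bigr]+o(1).
\]
The bracket is nonnegative by convexity, and it is $O(1/L)$ under \eqref{eq:tail}.
This proves the last assertion.

The law $\hat\nu$ is supported on $i\ge-5$ and has bounded mean, so its entropy is
bounded. We may therefore assume that its variance is bounded. Along a subsequence
it then converges, together with its mean and entropy, to some
$\nu\in\mathcal P_{\bar\nu}$. By Fatou's lemma the right side has upper limit at
most $\cF(\nu)$. Uniqueness of the maximizer gives the first two assertions.
\end{proof}

\section{Weighted counts of large independent classes}

This section introduces the random count and the correlation inequality that
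controls it. Fix $a\le u_0$ with $u_0-a$ constant, and a constant $0<\ell<h_*$. For
a profile $\bj=(j_u)_{a<u\le U}$, put $N(\bj):=n-\sum uj_u$.

A \emph{core system} consists of a nonempty set $\cJ$ of such profiles, closed under
decreasing coordinates, and weights $A(\bj)>0$. We require, for all $\bj\in\cJ$,
\begin{equation}\label{eq:core}
 N(\bj)\ge\ee^{-\ell}n,\qquad
 A(\bj)\binom{N(\bj)+u}uw_u\le C\frac ns\,A(\bj-\mathbf e_u)\quad\text{if }j_u\ge1,
\end{equation}
where $\mathbf e_u$ is a coordinate vector. A \emph{core} is a family of disjoint
sets, all marked independent, whose profile lies in $\cJ$. Let $M_{\bj}(G)$ count the
valid cores with profile $\bj$, and put
\[
 Y(G):=\sum_{\bj\in\cJ}A(\bj)M_{\bj}(G).
\]
The empty core is always valid, so $Y>0$. Adding edges can only decrease $Y$.

\begin{lemma}[Prescribing pairs outside a core]\label{lem:harris}
There is $c_1>0$, depending only on $\ell/h_*$, with the following property for large
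$n$. Let $\cM$ be a core. Let $I,F$ be disjoint sets of pairs, none lying inside a
class of $\cM$. Then
\[
 \E\bigl[Y^{-1};\ \cM\text{ valid},\ I\text{ absent},\ F\text{ present}\bigr]
 \le q^{|I|}p^{|F|}\exp(n^{-c_1}|F|)\,\E\bigl[Y^{-1};\ \cM\text{ valid}\bigr].
\]
\end{lemma}

\begin{proof}
Condition on the validity of $\cM$. The conditional law is a product measure, and
$\phi:=1/Y$ is increasing. Forcing $I$ to be absent can only decrease $\phi$, so it
suffices to show that $\E\phi(G\cup F)\le\exp(n^{-c_1}|F|)\E\phi(G)$. We add the pairs
one at a time.

Let $F'$ be the pairs already added and let $e=xy$ be the next one. Put
$G^+:=G\cup F'\cup\{e\}$ and $G^-:=G^+-e$. By \eqref{eq:core},
\[
 \frac{A(\bj)}{A(\bj-\mathbf e_u)}\le\lambda_u:=\frac{Cn\,\ee^{\ell u}}{\mu_u}.
\]
A core that is valid in $G^-$ but not in $G^+$ has a class $S\supseteq e$. Removing
$S$ leaves a core valid in $G^+$. Hence
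$Y(G^-)-Y(G^+)\le Y(G^+)\sum_S\lambda_{|S|}$, summed over the sets $S\supseteq e$ with
$a<|S|\le U$ that are independent in $G-e$. Also $1-Y(G^+)/Y(G^-)\le1$. It follows that
\[
 \phi(G^+)-\phi(G^-)\le\phi(G^+)\sum_{\substack{S\supseteq e\\a<|S|\le U}}
 \min\{1,\lambda_{|S|}\}\,\mathbf1\{S\text{ independent in }G-e\}.
\]
Harris's inequality \cite{Ha} states that, under a product measure, an increasing
function and a decreasing function have nonpositive covariance. Complete $\cM$ to a
partition $\sigma$ by adding singletons. Since $\phi(G^-)\le\phi(G\cup F')$, we obtain
\[
 (1-\epsilon)\E\phi(G^+)\le\E\phi(G\cup F'),\qquad
 \epsilon:=\sum_{\substack{S\supseteq e\\a<|S|\le U}}
   \min\{1,\lambda_{|S|}\}\,q^{\cross(S)-1}.
\]
It remains to bound $\epsilon$. Fix one of the boundedly many sizes $u$, and recall
that $x$ and $y$ lie in different classes of $\sigma$.

Suppose first that $|S\cap T|\ge2s/3$ for a class $T$, and let $d:=|S\setminus T|\ge1$.
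Either $T$ contains one of $x,y$, or both lie in $S\setminus T$. In each case there are
at most $n^{d-1}U^{d+O(1)}$ choices. Moreover,
$q^{\cross(S)}\le q^{2sd/3}=n^{-(4/3-o(1))d}$. These sets contribute at most $1/n$.

For the other sets, all cells with $\sigma$ are smaller than $2s/3$, and
$q^{\cross(S)}=w_u\prod_Qw_{|Q|}^{-1}$, where $Q$ runs over the cells. Choose
$S\supseteq e$ uniformly. Any $v$ given vertices outside $e$ lie in $S$ with probability
at most $(U/n)^v$. At most $2U^{j-1}$ possible cells of size $j$ meet $e$, and at most
$nU^{j-1}$ avoid it. Summing over families of disjoint cells bounds the mean of the
product, restricted to these sets, by
\[
 \exp\Bigl\{(U+2)\sum_{2\le j<2s/3}\bigl(U^2q^{-j/2}/n\bigr)^{j-1}\Bigr\}=1+o(1),
\]
because $q^{-j/2}\le n^{2/3}$. Their contribution to $\epsilon$ is therefore
$O(\lambda_u\mu_uU^2/n^2)=n^{\ell/h_*-1+o(1)}$. Any positive $c_1<1-\ell/h_*$ works.
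\end{proof}

\section{Planting the remaining classes}

We next show that a large value of $Y$ produces a partition. We extend a valid core at
random and force the new classes to be valid. In the modified graph we then find a second
partition that uses almost none of the forced pairs.

The following lemma controls second partitions that use many forced pairs. Given a
partition $\sigma$, put $\omega(S):=1$ if $\cross(S)=0$ and $\omega(S):=4q^{\cross(S)}$
otherwise. For a partition $\sigma'$, put $\omega(\sigma'):=\prod_{S\in\sigma'}\omega(S)$.

\begin{lemma}[Partitions with many cells]\label{lem:many}
Let $\sigma$ be a partition of $[n]$ into $k$ classes whose profile is regular with limit
$\nu^\beta$, and let $\Pi\subseteq\sigma$. Suppose that $\nu^\beta_0<\bar\nu$, or that all
classes of $\Pi$ are smaller than $u_0$. Fix $\eta>0$. Then
$\sum\omega(\sigma')\le\exp(O(L^2))$, where the sum is over the partitions $\sigma'$ that
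have the profile of $\sigma$ and more than $\eta k$ cells with $\Pi$.
\end{lemma}

The proof is in Appendix~\ref{app:many}. It matches the classes of $\sigma'$ that resemble
classes of $\sigma$, and applies Lemma~\ref{lem:opt}(ii) to the matched part.

\begin{proposition}[Planting]\label{prop:plant}
Fix a core system and an integer $i\ge0$ with $\ell<\xi_i$. Let $\bj\in\cJ$, and let $\bk'$
be a marked profile on $N=N(\bj)$ vertices with $r$ complete classes. Let $A'$ be the sum of
$w(\Pi)$ over the marked partitions of an $N$-set with profile $\bk'$. Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $A'\le A(\bj)$, and $\bj+\bk'$, with marks ignored, has $k$ classes and is regular with
limit $\nu^\beta$.
\item All classes of $\bk'$ have size at most $u_0-i$, and the independent ones have size at
most $a$. Either $i\ge1$ or $\nu^\beta_0<\bar\nu$.
\item Either $r=0$, or $p\le1/2$, $\tau=O(1)$ and $r=O(\rho k)$.
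\end{enumerate}
For a sufficiently small constant $c_2>0$, put
\[
 \Lambda:=\begin{cases}L^2+\rho n^{1-c_2},&a<u_0-i,\\ n^{1-c_2},&\text{otherwise.}\end{cases}
\]
For every $C_1$ there is $C_2$ such that, for all $y\ge\exp(C_2L^2)$,
\[
 \PP\bigl(A'M_{\bj}\ge y,\ \ Y\le y\,\ee^{C_1L^2},\ \ \zeta(G)>k+C_2\Lambda\bigr)\le3\ee^{-L^2}.
\]
If $r=0$, the same holds with $\chi$ in place of $\zeta$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the set of marked partitions $\sigma=\cM\cup\Pi$ in which $\cM$ has profile
$\bj$ and $\Pi$ has profile $\bk'$. Let $Z(G)$ count its valid members. Let $\mathcal E$ be the
event that $A'M_{\bj}\ge y$ and $Y\le y\ee^{C_1L^2}$. On $\mathcal E$, choose $\sigma\in\Sigma$
uniformly among those with $\cM$ valid. Each is chosen with probability
\begin{equation}\label{eq:choice}
 \frac{w(\Pi)}{A'M_{\bj}}\le\frac{w(\Pi)}y\le\ee^{C_1L^2}\frac{w(\Pi)}Y.
\end{equation}
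Form $G^\Pi$ by resetting the pairs inside classes of $\Pi$ to agree with the marks. Choose
$\gamma>0$ with $\ell':=\ell+2\gamma<\xi_i$. Then choose $\eta>0$ with
$N-\eta kU\ge\ee^{-\ell-\gamma}n$.

\smallskip\noindent\textsc{The planted graph has many partitions.}
For fixed $\Pi$, the graph $G^\Pi$ has the law of $G$ conditioned on the validity of $\Pi$. By
\eqref{eq:choice},
\begin{equation}\label{eq:total}
 \PP\bigl(\mathcal E,\ Z(G^\Pi)\le y\ee^{-L^2}\bigr)
 \le\frac1y\sum_{\sigma\in\Sigma}\PP\bigl(\sigma\text{ valid},\ Z(G)\le y\ee^{-L^2}\bigr)
 \le\ee^{-L^2}.
\end{equation}

\smallskip\noindent\textsc{Many cells.}
Let $Z_1$ count the $\sigma'\in\Sigma$ that are valid in $G^\Pi$ and have more than $\eta k$ cells
with $\Pi$. Fix $\sigma$ and $\sigma'$. Apply Lemma~\ref{lem:harris} to $\cM$ and to the pairs
inside classes of $\sigma'$ that are not inside classes of $\sigma$. If $\cross(S)=0$, the mark of
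$S$ is forced. Otherwise its permitted marks together contribute at most $4q^{\cross(S)}$. So
\eqref{eq:choice} and Lemma~\ref{lem:many} give
\begin{equation}\label{eq:Z1}
 \E[Z_1;\mathcal E]\le\ee^{O(L^2)}\sum_{\sigma\in\Sigma}w(\Pi)\,\E[Y^{-1};\cM\text{ valid}]
 =\ee^{O(L^2)}\,\E\frac{A'M_{\bj}}Y\le\ee^{O(L^2)}.
\end{equation}

\smallskip\noindent\textsc{Few cells.}
Let $Z_2$ count the $\sigma'\in\Sigma$ that are valid in $G^\Pi$ and whose cells with $\Pi$ number at
most $\eta k$ but cover at least $v$ vertices. Fix $\sigma'$ and a possible family $\cO$ of such cells.
Each cell inherits its mark from $\sigma'$ and must lie in a class of $\Pi$ with the same mark.

For a given mark, write $(k^\circ,w_j^\circ,\mu_j^\circ)$ for $(k,w_j,\mu_j)$ if the mark is
independent, and for $(r,\rho_jw_j,\rho_j\mu_j)$ if it is complete. Given $G$ and $\cM$, the partition
$\Pi$ is uniform on an $N$-set. Reveal the positions of the cells in turn. Whatever $\cM$ is, a cell of
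size $j$ lies in a class with the right mark with conditional probability at most
\begin{equation}\label{eq:cellprob}
 k^\circ(U)_j\,(\ee^{-\ell-\gamma}n)^{-j}.
\end{equation}

Next, $G$ itself must agree with $\sigma'$ on all prescribed pairs outside the cells. Call this event
$\mathcal V$. Delete from the core of $\sigma'$ every class that contains a cell. This leaves a core
$\cM'$, with profile $\bj-\mathbf t$ say. Put $V(\bj):=A(\bj)\E M_{\bj}$. Symmetry and
$A(\bj-\mathbf t)M_{\bj-\mathbf t}\le Y$ give
$\E[Y^{-1};\cM'\text{ valid}]\le w(\cM')/V(\bj-\mathbf t)$. We may assume $c_2<c_1$, so that
$n^{-c_1}rU^2\le\Lambda$. Lemma~\ref{lem:harris} then gives
\begin{equation}\label{eq:offcells}
 \E[Y^{-1};\mathcal V]\le\frac{\ee^\Lambda w(\sigma')}{V(\bj-\mathbf t)}
 \prod_{Q\in\cO}\frac1{w^\circ_{|Q|}}.
\end{equation}
Since $\E M_{\bj}/\E M_{\bj-\mathbf e_u}=\binom{N(\bj)+u}uw_u/j_u$, repeated use of \eqref{eq:core} yields
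\[
 \frac{V(\bj)}{V(\bj-\mathbf t)}\le\prod_u\frac{(Cn/s)^{t_u}}{(j_u)_{t_u}}
 \le\prod_{u:\,t_u>0}\Bigl(\frac{C'k}{j_u}\Bigr)^{t_u},\qquad C'\ge1.
\]
We may thus replace $V(\bj-\mathbf t)$ by $V(\bj)$ in \eqref{eq:offcells}, provided that each cell in a
core class of size $u$ receives the extra weight $C'k/j_u\ge1$. There are $j_u$ such classes and boundedly
many core sizes. The possible cells with size $j$ and a given mark therefore have total weight
$O(k^\circ\binom Uj)$.

Give each cell a further factor $\ee^{\gamma j}$, at the price of a global factor $\ee^{-\gamma v}$.
Multiply \eqref{eq:offcells} by the factors \eqref{eq:cellprob}, and sum over $\cO$ and $\sigma'$. Since
$\sum_{\sigma'}w(\sigma')=A'\E M_{\bj}\le V(\bj)$, we get
\[
 \E[Z_2/Y;\mathcal E]\le\exp\Bigl\{\Lambda-\gamma v+C\sum_{\text{marks}}\sum_jR_j^\circ\Bigr\},
 \qquad
 R_j^\circ:=(k^\circ)^2\binom Uj^2\frac{\ee^{\ell'j}}{\mu_j^\circ}.
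\]
Here $j$ runs from $2$ to the size bound in (b) for the given mark.

For $j\le2s/3$, assumption (c) gives $R_j^\circ\le k^2(CU^2q^{-j/2}/n)^j$. As $q^{-j/2}\le n^{2/3}$, the
term $j=2$ is $O(L^2)$ and the others sum to $o(1)$. For $j>2s/3$ we have
$R^\circ_{j-1}\le U^2nq^{j-1}R^\circ_j=o(R_j^\circ)$, so the last term dominates. By \eqref{eq:mu} and
\eqref{eq:rho}, the term $j=u_0-i$ is $n^{1-(\xi_i-\ell')/h_*+o(1)}$ for independent cells, and $O(\rho)$
times this for complete cells. The independent term $j=u_0-i-1$ is $o(1)$. Hence the double sum is
$O(\Lambda)$ when $c_2<(\xi_i-\ell')/h_*$, and
\begin{equation}\label{eq:Z2}
 \E[Z_2/Y;\mathcal E]\le\exp\{O(\Lambda)-\gamma v\}.
\end{equation}

\smallskip\noindent\textsc{Conclusion.}
Take $v=C_2\Lambda$ with $C_2$ large. By \eqref{eq:total}, \eqref{eq:Z1}, \eqref{eq:Z2} and Markov's
inequality, outside an event of probability $3\ee^{-L^2}$ the event $\mathcal E$ implies
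\[
 Z(G^\Pi)>y\ee^{-L^2},\qquad Z_1\le y\ee^{-2L^2},\qquad Z_2\le y\ee^{-2L^2}.
\]
Some $\sigma'$ that is valid in $G^\Pi$ then has fewer than $v$ vertices in its cells with $\Pi$. Make
these vertices singletons. No remaining class contains a reset pair, so the resulting partition is valid
in $G$. It has at most $k+v$ classes.
\end{proof}

\section{Deterministic locations for the two numbers}

The first application of Proposition~\ref{prop:plant} uses only the empty core.

\begin{proposition}[Location at the first-moment roots]\label{prop:rough}
With high probability, $\chi(G)=\kappa(\cF^*)+o(n/L^3)$. If $p\le1/2$, then with high probability
\[
 \zeta(G)=\kappa\bigl(\cF^*+\log(1+\rho_*)\bigr)+o(n/L^3).
\]
If also $\rho_*=0$ and $W=o(n/L^3)$ is deterministic, then with high probability every cocoloring whose
number of classes is within $W$ of $\kappa(\cF^*)$ has frequencies $\nu^*+o(1)$.
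\end{proposition}

\begin{proof}
Put $x:=0$ for colorings and $x:=\log(1+\rho_*)$ for cocolorings. In an admissible profile, all but $o(k)$
classes have size within $\sqrt L$ of $s$, and $\rho_u=\rho_*+o(1)$ for these sizes. The other sizes have
$\rho_u\le1$. So the expected number of partitions of the relevant kind with this profile is at most
$E(\bk)\ee^{(x+o(1))k}$. There are only $\ee^{O(L^2)}$ profiles with sizes at most $U$.

Fix $\varepsilon>0$. Lemmas~\ref{lem:cap} and~\ref{lem:first} now exclude partitions with
$\lfloor\kappa(\cF^*+x+\varepsilon)\rfloor$ classes. Splitting classes shows that fewer classes are
impossible too. The same union bound, with the stability assertion of Lemma~\ref{lem:first}, proves the
last statement.

For the upper bounds, choose $\beta<\bar\nu$ with $\cF(\nu^\beta)>\cF^*-\varepsilon$, and let
$k:=\lceil\kappa(\cF^*+x-2\varepsilon)\rceil$. Take $\lfloor k\nu^\beta_i\rfloor$ classes of size $u_0-i$.
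Adjust the entries $i=1,2$ by $o(k)$ to obtain exactly $k$ classes and $n$ vertices. The profile is regular
with limit $\nu^\beta$. For cocolorings, mark $\lfloor k_u\rho_*/(1+\rho_*)\rfloor$ classes of each size $u$
as complete. This multiplies the first moment by $\ee^{(x+o(1))k}$. By Lemma~\ref{lem:first}, the expected
number $A'$ of valid marked partitions is at least $\ee^{\varepsilon k/2}$.

Apply Proposition~\ref{prop:plant} with $\cJ=\{0\}$, $a=u_0$, $i=0$, $\ell=\xi_0/2$ and $Y=A(0)=A'=y$. With
high probability it gives a partition with $k+O(n^{1-c_2})$ classes. Let $\varepsilon\to0$ and use
\eqref{eq:roots}.
\end{proof}

\section{A common random location}

Throughout this section, $p\le1/2$ and $\rho\to0$. The gap is now smaller than the error in
Proposition~\ref{prop:rough}, and we use a nontrivial core system to resolve it.

\subsection{The weights}

Take $i_*$ from Lemma~\ref{lem:opt}(iii), put $a:=u_0-i_*-1$, and choose $\ell$ with
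\[
 -\log\Bigl(1-\sum_{i\le i_*}\nu_i^*\Bigr)<\ell<\min\{\xi_{i_*},h_*\}.
\]
Let $\cJ$ consist of the profiles with $j_{u_0-i}\le(\nu_i^*+\eta_0)n/s$ for $-5\le i\le i_*$. Here
$\eta_0>0$ is a constant small enough that $N(\bj)\ge\ee^{-\ell}n$ on $\cJ$. Put
$\Lambda:=L^2+\rho n^{1-c_2}$, with $c_2>0$ sufficiently small.

By Proposition~\ref{prop:rough}, we can choose $W=o(n/L^3)$ such that $\Delta+\Lambda=o(W)$ and, with high
probability, both $\chi(G)$ and $\zeta(G)$ are within $W/2$ of $\kappa(\cF^*)$. Let $\cK$ be the set of
integers within $W$ of $\kappa(\cF^*)$.

A parameter $b\in\{0,a+1,U\}$ will bound the size of complete classes. For $k\in\cK$ and $\bj\in\cJ$, write
$N:=N(\bj)$ and $K:=k-\sum j_u$. Define
\[
 t_u(x):=\frac{w_ux^u}{u!},\qquad
 f_b(x):=\sum_{u=1}^at_u(x)+\sum_{u=1}^b\rho_ut_u(x),\qquad
 A_{k,b}(\bj):=\frac{N!}{K!}\min_{x>0}\frac{f_b(x)^K}{x^N},
\]
and $Y_{k,b}:=\sum_{\bj\in\cJ}A_{k,b}(\bj)M_{\bj}$. A \emph{completion} is a marked partition of a fixed
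$N$-set into $K$ classes, with independent classes of size at most $a$ and complete classes of size at
most $b$.

\begin{lemma}[Estimates for the weights]\label{lem:weights}
The following hold uniformly in $k\in\cK$ and $\bj\in\cJ$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The weights $A_{k,b}$ form a core system.
\item $\log(A_{k+1,b}/A_{k,b})=(1+o(1))sL$.
\item For $b>0$, the nonnegative quantity $\log(A_{k,b}/A_{k,0})$ is $\Theta(\rho n/s)$ if $\tau$ is bounded,
and at most $1$ if $\tau\to\infty$.
\item Let $r(\Pi)$ count the complete classes of a completion $\Pi$. For $0\le\epsilon\le1$,
\[
 \sum_\Pi w(\Pi)(1+\epsilon)^{r(\Pi)}\le A_{k,b}\exp(C\epsilon\rho n+1).
\]
\item There is a marked profile $\bk'$ whose completions have total weight $A'$ with
$\ee^{-O(L^2)}A_{k,b}\le A'\le A_{k,b}$. It satisfies \eqref{eq:tail} and
Proposition~\textup{\ref{prop:plant}(c)}.
\end{enumerate}
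\end{lemma}

\begin{proof}
The terms of $f_b(x)$, divided by their sum, define a law $P$ on pairs consisting of a size and a mark. The
minimum occurs where the mean size is $N/K$. We have $K=\Theta(n/s)$ and
$a-s\to(1-\xi_{i_*+1})/h_*>0$, because $\xi_{i_*+1}\le17h_*/8<1$. Core classes are thus larger than $s$, and
\[
 s-O(1)\le N/K\le s+o(1)\le a-c.
\]
Write $x=\lambda sq^{-s}$. Then
\[
 \frac{t_{u-1}(x)}{t_u(x)}=\frac u{\lambda s}\,q^{s-u+1}.
\]
Also $\rho_u\le1$, and $\rho_u\to0$ for $u=s+O(1)$. For fixed $\lambda$, the law of $a-u$ therefore has
uniform Gaussian tails and converges to a discrete Gaussian on $\{0,1,\ldots\}$. The limiting mean tends to
$0$ as $\lambda\to\infty$, and to $\infty$ as $\lambda\to0$. Hence every minimizer has $\lambda=\Theta(1)$.

For such $x$, we have $t_u/f_b\le C\ee^{-c(s-u)^2}$ for all $u\le U$, and $t_u/f_b=\Theta(1)$ for
$u=s+O(1)$. In particular,
\[
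 \log f_b(x)=\log t_a(x)+O(1)=hs^2+O(L).
\]
For $b>0$ we also have
\begin{equation}\label{eq:cliquemass}
 \frac{f_b(x)}{f_0(x)}-1=\Theta(\rho)\ \text{ if }\tau=O(1),\qquad
 \frac{f_b(x)}{f_0(x)}-1\le n^{-2}\ \text{ if }\tau\to\infty.
\end{equation}
The first estimate follows from \eqref{eq:rho}. For the second, $\rho_u\le n^{-3}$ when $u\ge s/2$, and the
smaller sizes have relative weight $\ee^{-\Omega(L^2)}$.

A ratio of two minima lies between the ratios of the two functions at their minimizers. For (ii) this ratio
is $f_b(x)/(K+1)$, and for (iii) it is $(f_b(x)/f_0(x))^K$. For (i), the same observation gives
\[
 \frac{A_{k,b}(\bj)}{A_{k,b}(\bj-\mathbf e_u)}\binom{N+u}uw_u\le(K+1)\frac{t_u(x)}{f_b(x)}=O(n/s).
\]
The sum in (iv) is $N!/K!$ times the coefficient of $x^N$ in $\{f_b+\epsilon(f_b-f_0)\}^K$. Evaluating at the
minimizer and using \eqref{eq:cliquemass} proves (iv).

Finally, for any marked profile $\bk'$ of a completion, $A'/A_{k,b}$ is the probability that $K$ independent
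samples from $P$ have counts $\bk'$. Round each of the $O(L)$ expected counts down. Then adjust the numbers of
independent classes of sizes $a$ and $a-1$, which are $\Theta(K)$, by $O(L^2)$ to restore the totals $K$ and
$N$. By Stirling's formula this outcome has probability $\ee^{-O(L^2)}$. The remaining assertions of (v) follow
from the Gaussian bound and \eqref{eq:cliquemass}.
\end{proof}

\subsection{Comparison with the graph}

\begin{proposition}[The count determines the number of classes]\label{prop:fine}
There is a constant $C_3$ such that, with high probability, the following hold for all $k\in\cK$ and
$b\in\{0,a+1,U\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G$ has a valid marked partition with $k$ classes whose complete classes have size at most $b$, then
$Y_{k,b}\ge\ee^{-2\Lambda}$.
\item If $\bj$ indexes a largest term of $Y_{k,b}$ and $\bk'$ is as in Lemma~\textup{\ref{lem:weights}(v)},
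then $\bj+\bk'$ has frequencies $\nu^*+o(1)$.
\item If $Y_{k,0}\ge\ee^{C_3L^2}$, then $\chi(G)\le k+C_3\Lambda$. If $Y_{k,a+1}\ge\ee^{C_3L^2}$, then
$\zeta(G)\le k+C_3\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cap} and Proposition~\ref{prop:rough}, with high probability every partition in (i) consists
of a core and a completion. Let $Z$ count the valid partitions of this form. Apply Lemma~\ref{lem:harris}, and
then Lemma~\ref{lem:weights}(iv) with $1+\epsilon=\exp(n^{-c_1}U^2)$. This gives
\[
 \E\frac Z{Y_{k,b}}\le\ee^\Lambda\sum_{\bj\in\cJ}\E\frac{A_{k,b}(\bj)M_{\bj}}{Y_{k,b}}=\ee^\Lambda.
\]
Markov's inequality and a union bound over $k$ and $b$ prove (i).

Apply (i) at $k=\chi(G)$ and $b=0$. Lemma~\ref{lem:weights}(ii)--(iii) then give
$Y_{k,b}\ge\exp(-O(WsL))=\ee^{-o(k)}$ for all $k$ and $b$. We have $|\cJ|=n^{O(1)}$, and with high probability
$M_{\bj}\le\ee^{L^2}\E M_{\bj}$ for all $\bj\in\cJ$. A largest term therefore satisfies
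$A'\E M_{\bj}\ge\ee^{-o(k)}$.

Let $\bk$ be $\bj+\bk'$ with its marks ignored. Only $r=o(k)$ classes are complete, so
$A'\E M_{\bj}\le\binom krE(\bk)=\ee^{o(k)}E(\bk)$. Since $M_{\bj}>0$, Lemma~\ref{lem:cap} shows that $\bk$ is
admissible. Also $\Psi(k)=-(\cF^*+o(1))k$. Lemma~\ref{lem:first} now proves (ii), with a deterministic error
bound.

For (iii), consider all $k$, $b\le a+1$ and $\bj$ for which $\bj+\bk'$ obeys this error bound.
Proposition~\ref{prop:plant} applies to them uniformly, with $i=i_*$ and $\beta=\bar\nu$. Take a union bound over
these choices and over $y=\ee^m$, for integers $C_2L^2\le m\le n^2$. There are $n^{O(1)}$ choices in all. For a
largest term,
\[
 \ee^{-O(L^2)}Y_{k,b}\le A'M_{\bj}\le(2n)^n.
\]
Fix $C_1$ to exceed the constant in this display, and then take $C_3$ large in terms of $C_1$ and $C_2$. The choice
$m=\lfloor\log(A'M_{\bj})\rfloor$ gives (iii).
\end{proof}

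\section{The gap at every edge probability}

We now read off the gap from Propositions~\ref{prop:rough} and~\ref{prop:fine}.

\begin{proof}[Proof of the main theorem]
We work along a convergent sequence. All statements about $G$ hold with high probability.

\smallskip\noindent\textsc{The case $p\le1/2$ and $\rho_*>0$.}
For $p\le1/2$, this is exactly the range $1/2-p=O(L^{-2})$. Proposition~\ref{prop:rough} and \eqref{eq:roots} give
$\chi-\zeta=(1+o(1))\Delta$. This proves all three parts here, because $\tau\to0$ and hence $B(\tau,\delta)\to1$.

\smallskip\noindent\textsc{The case $p\le1/2$ and $\rho_*=0$.}
Now $\Delta\sim\rho n/(s^2L)$ and $\Lambda=L^2+o(\Delta)$. By Lemma~\ref{lem:weights}(ii), each unit increase in $k$
raises $\log Y_{k,b}$ by $(1+o(1))sL$.

Proposition~\ref{prop:fine}(i) gives $\log Y_{\zeta,U}\ge-2\Lambda$. By Lemma~\ref{lem:weights}(iii),
$\log Y_{\zeta,0}\ge-C\rho n/s-3\Lambda$. Hence $\log Y_{k,0}\ge C_3L^2$ for some $k=\zeta+O(\Delta+\Lambda)$, and this
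$k$ lies in $\cK$. Proposition~\ref{prop:fine}(iii) yields $\chi-\zeta=O(\Delta+L^2)$.

For the lower bound we may assume that $\tau$ is bounded, since otherwise $\Delta\to0$. We have
$\log Y_{\chi,0}\ge-2\Lambda$, and so $\log Y_{\chi,a+1}\ge c\rho n/s-2\Lambda$. Hence $\log Y_{k,a+1}\ge C_3L^2$ for some
$k\in\cK$ with $k\le\chi-c\Delta/2+O(\Lambda)$. Proposition~\ref{prop:fine}(iii) completes the proof of (i) in this case.

Under the hypotheses of (iii), $\tau$ is bounded, $\Lambda=o(\Delta)$ and $1/8\le\delta_*<1$. Thus $i_*=0$ and
$a+1=u_0$. The expected number of cliques of size $u_0+1$ is at most $\rho n^{\delta_*+o(1)}=o(\Lambda)$, if we take
$c_2<1-\delta_*$. The probability that there are $\lceil\Lambda\rceil$ disjoint ones is therefore at most
$\ee^{-\Lambda}$. In an optimal cocoloring, trim each larger clique to size $u_0$ by making singletons. This adds
$O(\Lambda)$ classes, so $\log Y_{k,u_0}\ge-2\Lambda$ for some $k=\zeta+O(\Lambda)$. Both comparisons above can now be made
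with $b=u_0$. They give (iii) once we show that, uniformly in $k\in\cK$,
\begin{equation}\label{eq:gain}
 \log(Y_{k,u_0}/Y_{k,0})=\bigl(B(\tau,\delta)+o(1)\bigr)\rho n/s.
\end{equation}

Let $\bj$ index a largest term of either sum. By Proposition~\ref{prop:fine}(ii), $K/k\to1-\nu_0^*$, and $u_0-N/K$ tends
to the mean of $\nu^*$ conditioned on $i\ge1$. The mean determines the limiting tilt. Since $\vartheta=1$, at the minimizer
$x$ for either value of $b$ we have
\[
 \frac{K\,t_{u_0-i}(x)}{k\,f_0(x)}\longrightarrow\nu_i^*\qquad(i\ge0).
\]
Here $\nu^*$ is the law of $X$ at phase $\delta_*$. By \eqref{eq:rho},
$\rho_{u_0-i}/\rho=2^{\tau(i-\E X)}+o(1)$. The Gaussian tails allow us to sum over $i$, so
\[
 K\log\frac{f_{u_0}(x)}{f_0(x)}=\bigl(B(\tau,\delta)+o(1)\bigr)\rho n/s.
\]
The same estimate follows for $\log(A_{k,u_0}(\bj)/A_{k,0}(\bj))$. Using a largest term of $Y_{k,u_0}$ gives the upper bound
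in \eqref{eq:gain}, and using one of $Y_{k,0}$ gives the lower bound. The loss is $\log|\cJ|=O(L)$, which is negligible.

\smallskip\noindent\textsc{The case $p>1/2$.}
It suffices to prove (ii). Let a tilde denote quantities for the complement $\tilde G\sim G(n,1-p)$, which has the same
cochromatic number as $G$. We may assume that its parameters converge too.

Suppose that $p\to p_*>1/2$. Bollob\'as's theorem and monotonicity in $p$ give $\chi(G)\sim n\log(1/q)/(2L)$. The
vertex-exposure bound $\PP(|\chi-\E\chi|\ge t)\le2\ee^{-2t^2/n}$ \cite{M} supplies the required failure probability.
Proposition~\ref{prop:rough} for $\tilde G$ gives $\zeta(G)\sim n\log(1/p)/(2L)$. The difference is asymptotic to
$n\log(p/q)/(2L)\sim\Delta$.

Suppose instead that $p\to1/2$. For $k\sim n/s$,
\[
 \tilde\Psi(k)-\Psi(k)=\tfrac12\log(p/q)\,n(n/k-1)=(1+o(1))\frac ns\log\rho.
\]
Apply Proposition~\ref{prop:rough} to $\chi(G)$ and to $\zeta(\tilde G)$. We obtain
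\[
 \Psi(\chi)-\Psi(\zeta)=\frac ns\Bigl[\tilde\cF^*-\cF^*+\log(1+\tilde\rho_*)+(1+o(1))\log\rho+o(1)\Bigr].
\]
If $\rho\to\infty$, the bracket is $(1+o(1))\log(1+\rho)$. If $\rho$ is bounded, then $p-1/2=O(L^{-2})$ and $\tilde s-s\to0$.
The limiting phases then agree, so $\tilde\cF^*=\cF^*$, and $\tilde\rho_*=\lim1/\rho$. The bracket is again
$(1+o(1))\log(1+\rho)$. Division by the slope \eqref{eq:slope} proves (ii).
\end{proof}

\begin{proof}[Proof of the corollary]
Again assume that $p$ and $\tau$ converge. If the limit of $p$ lies in $(0,1)$, use part (i). Indeed, $\Delta=n^{1+o(1)}$ for
$p\ge1/2$, $\Delta=n^{1-\tau+o(1)}$ for bounded $\tau\ge0$, and $\Delta\to0$ if $\tau\to\infty$.

If $p\to1$, note that $\chi(G)-\zeta(G)\ge\chi(G)-\chi(\tilde G)$ and that the right side is increasing in $G$. Comparison with
$p=2/3$ shows that it is $\Omega(n/L)$.

If $p\to0$, we use greedy coloring as in \cite{GM}. Fix $\varepsilon>0$, put $p_1:=\min\{\varepsilon/8,\ee^{-3}\}$, and view $G$ as
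a subgraph of $G(n,p_1)$. By union bounds, with high probability all cliques have at most $L$ vertices and all sets of at least
$n^{\varepsilon/2}$ vertices have edge density at most $2p_1$. In such a set, deleting a vertex of minimum degree and its neighbors
retains a fraction at least $\ee^{-4p_1}$. So every set of at least $n^\varepsilon$ vertices contains an independent set of size at
least $\varepsilon L/(8p_1)\ge L$. The union of any $r$ cliques can therefore be colored with $r+n^\varepsilon$ colors, and
$\chi-\zeta\le n^\varepsilon$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AC} D.~Achlioptas and A.~Coja-Oghlan, Algorithmic barriers from phase transitions,
\emph{Proc. 49th IEEE FOCS} (2008), 793--802.
\bibitem{ALWZ} R.~Alweiss, S.~Lovett, K.~Wu and J.~Zhang, Improved bounds for the sunflower lemma,
\emph{Ann. of Math.} 194 (2021), 795--815.
\bibitem{B} B.~Bollob\'as, The chromatic number of random graphs, \emph{Combinatorica} 8 (1988), 49--55.
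\bibitem{EG} P.~Erd\H{o}s and J.~Gimbel, Some problems and results in cochromatic theory,
\emph{Ann. Discrete Math.} 55 (1993), 261--264.
\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park, Thresholds versus fractional
expectation-thresholds, \emph{Ann. of Math.} 194 (2021), 475--495.
\bibitem{GM} G.~R. Grimmett and C.~J.~H. McDiarmid, On colouring random graphs,
\emph{Math. Proc. Cambridge Philos. Soc.} 77 (1975), 313--324.
\bibitem{Ha} T.~E. Harris, A lower bound for the critical probability in a certain percolation process,
\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.
\bibitem{H1} A.~Heckel, On a question of Erd\H{o}s and Gimbel on the cochromatic number,
\emph{Electron. J. Combin.} 31(4) (2024), P4.72.
\bibitem{H2} A.~Heckel, The difference between the chromatic and the cochromatic number of a random graph,
arXiv:2409.17614.
\bibitem{HP} A.~Heckel and K.~Panagiotou, Colouring random graphs: Tame colourings, arXiv:2306.07253.
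\bibitem{HR} A.~Heckel and O.~Riordan, How does the chromatic number of a random graph vary?,
\emph{J. London Math. Soc.} 108 (2023), 1769--1815.
\bibitem{M} C.~McDiarmid, On the method of bounded differences, \emph{Surveys in Combinatorics, 1989},
Cambridge University Press, 148--188.
\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik, A second moment proof of the spread lemma,
arXiv:2209.11347.
\bibitem{P} S.~Petkov, A full-sequence quantitative gap between the chromatic and cochromatic numbers of a
random graph, arXiv:2608.30604.
\bibitem{S} R.~Steiner, On the difference between the chromatic and cochromatic number, arXiv:2408.02400.
\end{thebibliography}

\appendix

\section{The mass of the largest classes}\label{app:cut}

This appendix proves Lemma~\ref{lem:opt}(iii) by comparing the optimizer with one explicit Gaussian.

\begin{proof}[Proof of Lemma~\ref{lem:opt}\textup{(iii)}]
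Put $t:=1/h_*\ge2/\log2$. Identify the index $i$ with the point $x=\delta_*+i$, so that the required mean is $t$. All sums below
are over $\delta_*+\mathbb Z$. Let
\[
 \varphi(x):=(\pi t)^{-1/2}\exp\{-(x-t+\tfrac14)^2/t\}.
\]
Since $\pi^2t>28$, Poisson summation gives
\[
 \Bigl|\sum\varphi(x)-1\Bigr|<10^{-10},\qquad
 \Bigl|\sum(x-t)\varphi(x)+\tfrac14\Bigr|<10^{-10}.
\]
For $0\le x\le3/2$, the derivative of $\log(t\varphi(x))$ in $t$ is $1/(2t)-1+(x+1/4)^2/t^2<0$. Evaluation at $t=2/\log2$ therefore
gives, for all our $t$,
\[
 t\varphi(1/8)\le0.108,\qquad t\varphi(1/2)\le0.198,\qquad t\varphi(3/2)\le0.614.
\]
On $x\le1/2$, both $\varphi(x)$ and $(t-x)\varphi(x)$ increase, and
$\varphi(x-1)/\varphi(x)\le\ee^{-2+1/(2t)}\le0.161$. Summing geometric series gives
\[
 \sum_{x>1/2}\varphi(x)\ge0.918,\qquad
 \sum_{x\le1/2}(t-x)\varphi(x)\le\varphi(\tfrac12)\sum_{m\ge0}(t-\tfrac12+m)\,0.161^m<0.24.
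\]

Consider a law with mean $t$ that is proportional to $\varphi(x)\ee^{\lambda x}$, except that its weights at points $x\le1/2$ are
multiplied by numbers in $[0,1]$. With the same multipliers and $\lambda=0$, the mean would be less than $t$, since $0.24<1/4-10^{-10}$.
Hence $\lambda>0$. Increasing $\lambda$ decreases the mass of every initial segment. The mass of an initial segment of the support is
therefore at most the sum of $\varphi$ over that segment, divided by $0.918$.

If $\delta_*<1/8$, this applies to $\nu^*$. Using $1-\ee^{-z}\ge z-z^2/2$, we get
\[
 \nu^*_0+\nu_1^*\le\frac{0.108+0.614}{0.918\,t}<\frac{0.82}t<1-\ee^{-1/t}.
\]
As $\xi_1>h_*=1/t$, this is the required inequality.

If $\delta_*\ge1/8$, apply the comparison to the law $\nu$ with $\vartheta=1$. We claim that
\[
 \nu_0\le\frac{\varphi(\delta_*)}{0.918}<1-\ee^{-\delta_*/t}.
\]
On $[1/8,1]$ the middle expression is convex in $\delta_*$ and the right one is concave, so it suffices to check the endpoints. At $1/8$ the
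two expressions are at most $0.118/t$ and at least $0.122/t$. At $1$ they are at most $0.67/t$ and at least $0.82/t$. Thus
\[
 g(\nu_0)/\nu_0<-\log(1-\nu_0)<\xi_0\le h_*.
\]
In particular $\nu_0<\bar\nu$, so $\nu=\nu^*$.
\end{proof}

\section{Partitions with many cells}\label{app:many}

This appendix proves Lemma~\ref{lem:many}. We first bound the weight of the partitions at a given distance from $\sigma$, and then treat
small and large distances separately.

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Match $S\in\sigma'$ with $T\in\sigma$ if $|S\cap T|\ge2s/3$. Since $U<4s/3$, each class is matched at most once. Let the unmatched classes of
$\sigma'$ have profile $\mathbf x=(x_u)$, number $x$ and total size $m$. Let $t$ be the number of their cells with $\sigma$. Put
$d:=\sum|S\setminus T|$, summed over the matched pairs. There are $\ee^{O(L^2)}$ choices of $(\mathbf x,d)$, so we may fix one.

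Put $m':=\max\{m,\lceil n^{3/4}\rceil\}$ and $H:=\log(\ee k/x)$, with $xH:=0$ if $x=0$. We claim that, for $1\le\lambda\le n^{1/4}$,
\begin{equation}\label{eq:master}
 \sum_{\sigma'}\omega(\sigma')\lambda^{d+t}\le\Xi\,\exp\bigl\{\min(d,k)+O(\lambda L^2)+o(xsH)\bigr\},
 \quad
 \Xi:=\frac{(m')_m}{n^m}\exp\Bigl\{\sum_ux_uu\,\xi(u)\Bigr\}.
\end{equation}

\smallskip\noindent\textsc{The matched classes.}
Choose the $x$ unmatched classes of $\sigma$, in $\binom kx\le\ee^{xH}$ ways, and let $m_\sigma$ be their total size. Next choose the sets
$T\setminus S$. Together with the unmatched classes they form a pool of $m+d$ vertices. Then choose the sets $S\setminus T$ from this pool.

Put $z:=\min\{x+d+1,k\}/n$. The pool has at most $znU$ vertices, and
\[
 1=z^{m_\sigma-m}\prod_{\text{matched}}z^{|T\setminus S|-|S\setminus T|}.
\]
Insert this identity, and sum freely over $i=|T\setminus S|$ and $l=|S\setminus T|$ for each matched $T$. Since $\cross(S)\ge l(|T|-i)$, the
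factor for $T$ is at most
\[
 \sum_{i\le|T|-2s/3}\binom{|T|}iz^i\Bigl(1+4\sum_{l\ge1}\bigl(\lambda nUq^{|T|-i}\bigr)^l\Bigr)
 \le(1+z)^{|T|}+8\lambda nUq^{|T|}(1+z/q)^{|T|}.
\]
Here we used $\lambda nUq^{2s/3}\le1/2$. We have $z=O(1/L)$, and \eqref{eq:tail} gives $\sum_Tq^{|T|}=O(kq^s)=O(L/n)$. The product of these
factors is therefore at most $\exp\{zn+O(\lambda L^2)\}$.

\smallskip\noindent\textsc{The unmatched classes.}
The remaining $m$ vertices must be partitioned with profile $\mathbf x$, with all cells smaller than $2s/3$. The weight of such a partition is at
most
\[
 4^x\prod_uw_u^{x_u}\prod_{\text{cells }Q}\frac{\lambda}{w_{|Q|}}.
\]
Enlarge the vertex set to size $m'$, and choose in it a uniform family of disjoint sets with profile $\mathbf x$. There are at most $m'U^{j-1}$
possible cells of size $j$. Given disjoint sets of sizes $j_1,j_2,\ldots$, the probability that each lies inside a member of the family is at most
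$\prod_lm'U^{j_l-1}(\ee/m')^{j_l}$. The mean of the product over cells, restricted to the allowed families, is thus at most
\[
 \exp\Bigl\{\lambda\sum_{2\le j<2s/3}\ee m'\bigl(\ee U^2q^{-j/2}/m'\bigr)^{j-1}\Bigr\}=\exp\{O(\lambda L^2)\}.
\]
Indeed, the term $j=2$ is $O(L^2)$, the terms $3\le j\le20$ are $o(1)$, and the later terms are at most $\ee n^{1-(j-1)/13}$. Multiplying by the
number of families bounds the total weight by
\[
 4^x\ee^{O(\lambda L^2)}\frac{(m')_m}{n^m}\prod_u\frac{\mu_u^{x_u}}{x_u!}.
\]

This proves \eqref{eq:master} when $x=0$. Suppose that $x\ge1$. By \eqref{eq:tail} and Jensen's inequality, the sizes of any $x$ classes satisfy
$\sum|s-u|=O(x\sqrt H)$. Hence $|m-m_\sigma|=O(x\sqrt H)$. Also $\log(1/z)=O(H+\log L)$ and $1\le H\le L$, so
$z^{m_\sigma-m}=\ee^{o(xsH)}$. Finally, \eqref{eq:mu} and $\prod_ux_u!\ge x!/U^x$ give
\[
 \prod_u\frac{\mu_u^{x_u}}{x_u!}\le\exp\Bigl\{\sum_ux_uu\,\xi(u)+O\bigl(x(H+\log L)\bigr)\Bigr\}.
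\]
This completes the proof of \eqref{eq:master}.

\smallskip\noindent\textsc{Few unmatched classes.}
Let $\varepsilon_0>0$ be a small constant, and suppose that $1\le x\le\varepsilon_0k$. Then $m'/n\le\ee^{-H/5}$, $m=(1+o(1))xs$ and
$\sum x_uu\,\xi(u)=O(xs\sqrt H)$. Since $H$ is large, $\log\Xi\le-xsH/6$. Take $\lambda=\ee$ in \eqref{eq:master}. The factor $\lambda^d$ absorbs
$\ee^{\min(d,k)}$, so the contribution is $\ee^{O(L^2)}$. The same holds when $x=0$.

\smallskip\noindent\textsc{Many unmatched classes.}
Suppose that $x>\varepsilon_0k$. We show that the contribution is $\ee^{-\Omega(n)}$. Passing to a subsequence, assume that
$(k_{u_0-i}-x_{u_0-i})/k\to\nu'_i$ for every $i$. Then $\nu'\le\nu^\beta$ has mass $y<1$. By \eqref{eq:tail} and $\sum\nu_i^\beta\xi_i=1$,
\[
 \frac{\log\Xi}n\longrightarrow(1-y)\log(1-y)-(1-y)+1-\sum_i\nu'_i\xi_i=g(y)-\sum_i\nu_i'\xi_i.
\]
This limit is nonpositive by Lemma~\ref{lem:opt}(ii). Take $\lambda=n^{1/4}$. The other exponents in \eqref{eq:master} are $o(n)$, so the partitions
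with $d+t>\eta k/3$ contribute at most $n^{-\eta k/12}\ee^{o(n)}=\ee^{-\Omega(n)}$.

Suppose that some $\sigma'$ in the sum has $d+t\le\eta k/3$. Of its cells with $\Pi$, at most $t$ lie in unmatched classes and at most $d/2$ lie in
the sets $S\setminus T$. At most $d$ have the form $S\cap T$ for a matched pair with $S\not\subseteq T$. At least $\eta k/2$ matched classes are
therefore contained in classes of $\Pi$, and so $y>0$. If $\nu_0^\beta=\bar\nu$, these classes are smaller than $u_0$ by hypothesis, so $\nu'$ is not
supported at $0$. In either case Lemma~\ref{lem:opt}(ii) makes the limit strictly negative, and \eqref{eq:master} bounds the whole contribution by
$\ee^{-\Omega(n)}$.
\end{proof}

\end{document}
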